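\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage{parskip}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

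\title[Convergence to Prandtl--Alexander spirals]{Convergence of logarithmic spiral flows to Prandtl--Alexander spirals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider solutions of the 2D Euler equations made of finitely many logarithmic spiral vortex sheets and patches, with arbitrary positions and signs. We assume that the flow is $m$-fold symmetric with $m\geq 3$, or that the spirals are tightly wound. We show that every such flow is asymptotically self-similar: every blow-up takes the form of an Alexander spiral, and every global solution converges, after rescaling and in a rotating frame, to an Alexander spiral or to zero. In particular, almost every tightly wound positive sheet converges to the spiral of Prandtl. The proof rests on a scale-invariant Lyapunov function and on a counting argument for colliding branches.
\end{abstract}

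\maketitle

\section{Introduction}

We consider 2D incompressible Euler flows whose vorticity is constant along a family of logarithmic spirals. Given $\beta>0$ and an integer $m\geq 1$ we set
\[
b\coloneqq 1+\beta^2,\qquad x\coloneqq \frac2b(\theta-\beta\ln r),\qquad \ell\coloneqq\frac{4\pi}{mb},\qquad \T\coloneqq\R/\ell\Z ,
\]
where $(r,\theta)$ are polar coordinates. The level sets of $x$ are the spirals $r=\ee^{(\theta-\theta_0)/\beta}$. A function of $x\in\T$ is $m$-fold symmetric, so that $m=1$ imposes no rotational symmetry. To a profile $H(t,x)$, with derivative $w\coloneqq H'=\partial_xH$, corresponds the divergence-free velocity
\begin{equation}\label{velocity}
u=-\frac r2\,w\,e_r+\frac r2\,(bH-\beta w)\,e_\theta ,\qquad \operatorname{curl}u=\LL H\coloneqq H''-2\beta H'+bH .
\end{equation}

We are interested in vorticities of the form
\begin{equation}\label{vorticity}
\LL H=\sum_{j=1}^M I_j(t)\,\delta_{x_j(t)}+\sum_{j=1}^M\omega_j\,\mathbf 1_{(x_j(t),x_{j+1}(t))},\qquad x_1<\ldots<x_M<x_{M+1}\coloneqq x_1+\ell ,
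\end{equation}
where $\omega_j\in\R$ are constants. We call the $x_j$ \emph{nodes}, the $I_j\in\R$ their \emph{strengths}, the intervals $[x_j,x_{j+1}]$ \emph{sectors} and their lengths $d_j$ \emph{gaps}. We write $w_j^\pm$ for the one-sided limits of $w$ at $x_j$, so that $I_j=w_j^+-w_j^-$. The field \eqref{velocity} is a weak solution of the Euler equations if
\begin{equation}\label{system}
\dot x_j=H(t,x_j),\qquad \dot I_j=I_j\,\frac{w_j^++w_j^-}2,\qquad j=1,\ldots,M,
\end{equation}
see Section~\ref{sec_riccati}. Up to a change of variables, this is the system of Jeong and Said \cite{js}. We speak of a \emph{vortex sheet} if all $\omega_j$ vanish, and of a \emph{vortex patch} if all $I_j$ vanish and $\{\omega_1,\ldots,\omega_M\}=\{0,1\}$.

In order to describe the classical self-similar solutions we set
\begin{equation}\label{def_fg}
f(d)\coloneqq\frac{b\sin d}{2(\cosh\beta d-\cos d)},\qquad g(d)\coloneqq\frac{\sinh\beta d-\beta\sin d}{2(\cosh\beta d-\cos d)},
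\end{equation}
and we define profiles $H_k$ on $\T$ by
\begin{equation}\label{def_Hk}
H_0\coloneqq0,\qquad \LL H_k=\frac1{g(\ell/k)}\sum_{j=1}^k\delta_{j\ell/k}\quad\text{for }k\geq1 .
\end{equation}
For $k\geq1$ the function $t^{-1}H_k(x-H_k(0)\ln|t|)$ solves \eqref{system}, both for $t>0$ and for $t<0$. It is the \emph{Alexander spiral} \cite{alexander} with $km$ equal and equally spaced branches, and for $km=1$ it is the spiral of Prandtl \cite{prandtl}. We show that these spirals govern the behaviour of all solutions.

\begin{theorem}[Main result]\label{thm_main}
Suppose that
\begin{equation}\label{main_cond}
m\sqrt{1+\beta^2}\geq3 .
\end{equation}
Let $H$ be any solution of \eqref{vorticity}--\eqref{system}, with maximal interval of existence $[0,T)$, and let $1\leq p<\infty$.
\begin{enumerate}
\item[(i)] If $T=\infty$ then there are $\omega_*\in\{\omega_1,\ldots,\omega_M\}$ and $k\in\{0,\ldots,M\}$ such that
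\[
t\,\big(H(t,\cdot+x_1(t))-\omega_*/b\big)\to H_k\quad\text{in }W^{1,p}(\T)\text{ as }t\to\infty .
\]
\item[(ii)] If $T<\infty$ then there is $k\in\{1,\ldots,M\}$ such that
\[
(t-T)\,H(t,\cdot+x_1(t))\to H_k\quad\text{in }W^{1,p}(\T)\text{ as }t\to T .
\]
\end{enumerate}
Moreover, for every vortex sheet with positive strengths and for every vortex patch we have $T=\infty$, $\omega_*=0$ and $k\geq1$.
\end{theorem}

Condition \eqref{main_cond}, which we assume from now on, holds for {\bf every} $\beta$ when $m\geq3$. Without any symmetry it holds for $\beta\geq\sqrt8$. There is no restriction on the number of branches, on their signs or on the size of the data. By \eqref{velocity}, the convergence above gives convergence of the rescaled and rotated velocity in $L^p_{\rm loc}(\R^2)$, and the constant $\omega_*/b$ is a rigid rotation.

Some condition like \eqref{main_cond} is necessary. Indeed, for $m=1$ there are nonsymmetric self-similar spirals. They were found numerically by Elling and Gnann \cite{eg}, and constructed for small $\beta$ by Cie\'slak, Kokocki and O\.za\'nski \cite{cko1}. We do not claim that the constant $3$ is optimal, and we leave open the asymptotics of loosely wound spirals with $m\in\{1,2\}$. We also stress that Theorem~\ref{thm_main} says nothing about perturbations that break the spiral invariance.

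The spirals of Prandtl and Alexander were shown to be weak solutions of the Euler equations in \cite{cko}. The initial value problem was introduced by Jeong and Said \cite{js}, who discovered that the circulation
\[
\Gamma\coloneqq\int_\T\LL H=b\int_\T H
\]
is monotone in time. They deduced that bounded vorticities converge to constants, and that vortex sheets either blow up in finite time or decay to zero. This leaves open the rate and the shape of the decay and of the blow-up, and in particular whether they are self-similar. Cho \cite{cho} answered this question for sheets with two branches, under assumptions supported by numerical computations. In that case the dynamics reduce to a planar system. We are not aware of any such result for general configurations with three or more branches. For $\beta=0$, where $\Gamma$ is conserved and the behaviour is different, Elgindi, Murray and Said \cite{ems} proved relaxation to piecewise constant states when $m\geq4$.

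We can also say which of the limits is typical.

\begin{theorem}[Generic limit]\label{thm_generic}
For each $M$, and for Lebesgue almost all initial data $(x_j,I_j)_{j=1}^M$ of a vortex sheet, Theorem~\ref{thm_main} holds with $k\leq1$.
\end{theorem}

Thus, for $\beta\geq\sqrt8$, almost every positive sheet converges to Prandtl's spiral. The flows \eqref{velocity} grow at infinity, but they describe the core of compactly supported vortices. This exhibits the Alexander spirals as limits of ordinary Yudovich solutions.

\begin{corollary}[Compactly supported vorticity]\label{cor_patch}
Let $m\geq3$ and let $U$ be the Yudovich solution with bounded, compactly supported, $m$-fold symmetric initial vorticity that coincides near the origin with a vortex patch as above. Let $R_\ve$ be the rotation by $\beta\ln\ve$. Then for each $t$ the limit $u(t,z)=\lim_{\ve\to0}\ve^{-1}R_\ve^{-1}U(t,\ve R_\ve z)$ exists locally uniformly in $z$. Up to rotations, $t\,u(t)$ converges as $t\to\infty$ in $L^p_{\rm loc}$, $p<\infty$, to the velocity of an Alexander spiral.
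\end{corollary}

The circulation cannot select a self-similar profile, as it is not scale invariant. The main new ingredient in the proof of Theorem~\ref{thm_main} is a monotone quantity that is. We denote by $F$ a primitive of $f$ on $(0,\infty)$.

\begin{proposition}[Monotonicity formula]\label{prop_mono}
For a vortex sheet with $M\geq2$, nonzero strengths and $\Gamma\neq0$, let
\begin{equation}\label{def_F}
\FF\coloneqq\sum_{j=1}^M\left(\ln\left|\frac{I_j}\Gamma\right|-F(d_j)\right).
\end{equation}
Then $\Gamma\dot\FF\geq0$, with equality only if all gaps are equal and all strengths are equal.
\end{proposition}

This does not yet give convergence. Branches merge or fade asymptotically, and then $\FF$ can diverge, so we must exclude that they merge and separate forever. To this end we count the one-sided values $w_j^\pm$ which lie on the lower branch of a Riccati equation, and we show that this number strictly increases in every transition between self-similar states. This leads to the following.

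\begin{proposition}[Convergence under a self-similar bound]\label{prop_conv}
Let $H$ solve \eqref{vorticity}--\eqref{system} on $[t_0,\infty)$ or on $(0,t_0]$, and suppose that
\begin{equation}\label{typeI}
t\,\big(\|H(t)\|_\infty+\|w(t)\|_\infty\big)\leq C_0 .
\end{equation}
Then there is $k\in\{0,\ldots,M\}$ such that $tH(t,\cdot+x_1(t))\to H_k$ in $W^{1,p}(\T)$, $p<\infty$, as $t\to\infty$ or $t\to0$, respectively. Moreover, each $tw_j^\pm$ has a limit. If $k=0$ this limit is $0$ or $-2$, and if $k\geq1$ then each gap tends to $0$ or to $\ell/k$.
\end{proposition}

Let us explain how Theorem~\ref{thm_main} follows from Proposition~\ref{prop_conv} and the preliminary lemmas of Section~\ref{sec_prelims}. If $H$ is a solution, then so are
\begin{equation}\label{symmetries}
H(t,x+\omega_*t/b)-\omega_*/b\qquad\text{and}\qquad-H(T-t,x),
\end{equation}
with $\omega_j$ replaced by $\omega_j-\omega_*$ and by $-\omega_j$, respectively. We show in Lemma~\ref{lem_typeI} that the former satisfies \eqref{typeI} for large $t$ and a suitable $\omega_*$ if $T=\infty$, and that the latter satisfies \eqref{typeI} if $T<\infty$. This gives (i), and it gives (ii) except for the claim $k\neq0$.

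Suppose that $k=0$ in (ii), and consider the time-reversed solution as $t\to0$. Since $tH\to0$, Lemma~\ref{lem_back} excludes that $tw_j^+\to-2$, and so $tw_j^+\to0$ for all $j$. Solving $\LL(tH)=-t\omega_j$ from the left end of each sector we obtain $t\|w\|_\infty\to0$, which contradicts the lower bound in Lemma~\ref{lem_typeI}.

Finally, the strengths keep their signs, so for positive sheets and for patches $\LL H$ is a nonnegative measure. Hence $\Gamma>0$, and $T=\infty$ by Lemma~\ref{lem_typeI}. We have $\omega_*=\lim\Gamma/\ell=0$; for patches this is because $\Gamma$ is nonincreasing and $\Gamma(0)<\ell$. Moreover $\|w\|_\infty\leq C\Gamma$, so that \eqref{gamma_dot} below gives $\dot\Gamma\geq-C\Gamma^2$. Thus $\liminf t\Gamma>0$, which means that $k\geq1$.

Section~\ref{sec_prelims} contains the Riccati equation and the bound \eqref{typeI}. We prove Proposition~\ref{prop_mono} in Section~\ref{sec_mono}, Proposition~\ref{prop_conv} in Section~\ref{sec_conv}, and Theorem~\ref{thm_generic} and Corollary~\ref{cor_patch} in Section~\ref{sec_generic}. The elementary estimates on $f$ and $g$, which are the source of \eqref{main_cond}, are collected in the appendix.

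\section{Preliminaries}\label{sec_prelims}

We set $\lambda\coloneqq\beta+i$. The real solutions of $\LL H=0$ on an interval are $\im(A\ee^{\lambda x})$, $A\in\mathbb C$. As $\beta>0$, the operator $\LL$ is invertible on $\T$, with Green function
\begin{equation}\label{green}
K(x)=\im\frac{\ee^{\lambda x}}{1-\ee^{\lambda\ell}},\qquad 0\leq x\leq\ell .
\end{equation}
Thus \eqref{system} is a system of ODEs with real analytic right-hand side, and $H$ is smooth in $(t,x)$ on each closed sector. A solution can be continued as long as the strengths are bounded and the gaps are bounded below. We denote by $C$ constants which may depend on the solution, but not on time.

\subsection{The Riccati equation}\label{sec_riccati}
We write $D_t\coloneqq\partial_t+H\partial_x$ and $E\coloneqq\int_\T w^2\,\dd x$. In the following lemma, \eqref{gamma_dot} is due to Jeong and Said \cite{js}, and \eqref{riccati} is the analogue of the equation used in \cite{ems} for $\beta=0$. We will not need $c$ to have a sign.

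\begin{lemma}[Riccati equation]\label{lem_riccati}
There are continuous functions $V(t,\cdot)$, $c(t,\cdot)$ on $\T$, obtained from $w^2$ by fixed bounded linear maps $L^1(\T)\to C(\T)$, such that on each closed sector
\begin{equation}\label{riccati}
D_tH=V,\qquad D_tw=\tfrac12w^2-c .
\end{equation}
In particular $|V|+|c|\leq CE$. Moreover,
\begin{equation}\label{gamma_dot}
\dot\Gamma=-2\beta E .
\end{equation}
\end{lemma}
\begin{proof}
On each sector we define $V\coloneqq H_t+Hw$ and $c\coloneqq\frac32w^2-V'$. Then $D_tw=V'-w^2$, which is \eqref{riccati}. Both one-sided limits of $V$ at $x_j$ equal $\ddot x_j$, and so $V$ is continuous. The second equation in \eqref{system} reads $\dot w_j^+-\dot w_j^-=\frac12(w_j^+)^2-\frac12(w_j^-)^2$, and so $c$ is continuous as well.

Inside a sector $\LL H_t=\LL w=0$, which gives $\LL V=3ww'-2\beta w^2$. Hence, on the whole of $\T$,
\begin{equation}\label{Vc}
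V'=\tfrac32w^2-c,\qquad c'=bV+2\beta c-\beta w^2 .
\end{equation}
The matrix of this linear system has eigenvalues $\beta\pm i$. So its periodic solution is unique, and it is the convolution of $w^2$ with a bounded kernel. Integrating \eqref{Vc} we get $\int c=\frac32E$ and $\dot\Gamma=b\int V=-2\beta E$.
\end{proof}

Let us verify that \eqref{velocity} solves the Euler equations. A fluid particle satisfies $\dot r=-rw/2$ and $\dot\theta=\Omega\coloneqq(bH-\beta w)/2$, and so $\dot x=H$. By \eqref{riccati} its acceleration is $r(c/2-\Omega^2)e_r+r(D_t\Omega-w\Omega)e_\theta$. By \eqref{Vc} this equals $-\nabla P$, where
\[
P\coloneqq r^2\Big(\frac{b^2}8H^2-\frac b4(c+\beta V)\Big).
\]
The pressure $P$ and the normal velocity are continuous across the spirals $x=x_j(t)$, which move with the fluid. Since $u=O(r)$ and $P=O(r^2)$ at the origin, $u$ is a weak solution in the plane.

\subsection{Irrotational sectors}\label{sec_sector}
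Here we consider a vortex sheet. For the $j$-th sector we set
\[
J_j\coloneqq w_j^+-w_{j+1}^-,\qquad \overline H_j\coloneqq\frac{H(x_j)+H(x_{j+1})}2,\qquad\overline w_j\coloneqq\frac{w_j^++w_{j+1}^-}2 ,
\]
and we note that $\sum J_j=\sum I_j=\Gamma$. With $Q(d)\coloneqq\frac12\coth(\lambda d/2)$ we have
\begin{equation}\label{def_q}
f=-b\im Q,\qquad g=\im(\lambda Q),\qquad q\coloneqq-b\im(\bar\lambda Q)=bg+2\beta f .
\end{equation}
We write $f_j$, $g_j$, $q_j$ for the values at $d_j$. Let $H=\im(A\ee^{\lambda(x-x_j)})$ on the sector, and let $B\coloneqq A(\ee^{\lambda d_j}-1)$. Then $\dot d_j=\im B$ and $J_j=-\im(\lambda B)$, that is $B=-J_j-\bar\lambda\dot d_j$. As $\overline H_j=\im(QB)$ and $\overline w_j=\im(\lambda QB)$, we obtain
\begin{equation}\label{sector}
b\overline H_j=f_jJ_j+q_j\dot d_j,\qquad\overline w_j=f_j\dot d_j-g_jJ_j .
\end{equation}

In particular, $k$ equally spaced nodes of equal strength $I$ remain so, and $\dot I=-g(\ell/k)I^2$. This explains \eqref{def_Hk}. It also shows that the one-sided derivatives of $H_k$ at its nodes are
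\begin{equation}\label{roots}
v_k^\pm\coloneqq-1\pm\frac1{2g(\ell/k)},\qquad\text{and so}\qquad v_k^-<-2,\quad v_k^+>0,
\end{equation}
since $0<g<1/2$ by Lemma~\ref{lem_coeff}(a). On $(0,\ell/k)$ the zeros of $H_k'$ are simple and $\pi$ apart, while $\ell<2\pi$. Thus $H_k'$ changes sign exactly once there, and
\begin{equation}\label{no_stag}
H_k(y)>H_k(0)\qquad\text{for }0<y<\ell/k .
\end{equation}

\subsection{Self-similar bounds}

\begin{lemma}[Rates of decay and blow-up]\label{lem_typeI}
If $T=\infty$ then $\omega_*\coloneqq\lim\Gamma/\ell$ is one of the $\omega_j$, and the first solution in \eqref{symmetries} satisfies \eqref{typeI} for large $t$. If $T<\infty$ then $\Gamma\to-\infty$, the second solution in \eqref{symmetries} satisfies \eqref{typeI} on $(0,T]$, and $\liminf_{t\to T}(T-t)\|w\|_\infty>0$.
\end{lemma}
\begin{proof}
At each time some sector has length $d_j\geq\ell/M$, and on it $G\coloneqq H-\omega_j/b$ solves $\LL G=0$. On the two-dimensional space of such solutions, $\|G'\|_{L^2(x_j,x_j+\ell/M)}$ is a norm. Since the oscillation of $H$ is at most $\sqrt{\ell E}$, this gives
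\begin{equation}\label{coercive}
\min_j|\Gamma-\ell\omega_j|^2\leq CE .
\end{equation}

Let $T=\infty$. If $\Gamma$ were unbounded below, \eqref{gamma_dot} and \eqref{coercive} would give $\dot\Gamma\leq-\Gamma^2/C$ for large $t$, and hence blow-up. Thus $\Gamma$ converges and $E$ is integrable in time. By \eqref{coercive} the limit is one of the $\ell\omega_j$. After the first transformation in \eqref{symmetries} we have $\Gamma\downarrow0$ and $\dot\Gamma\leq-\Gamma^2/C$ for large $t$, and so $\Gamma\leq C/t$.

Let $T<\infty$, and suppose that $\int_0^TE<\infty$. By \eqref{riccati}, $H$ is bounded and $w$ is bounded below. Then the gaps are bounded below, so the equation $\LL H=\omega_j$ bounds $w$, and the solution can be continued. This contradiction shows that $\Gamma\to-\infty$. Now $\dot\Gamma\leq-\Gamma^2/C$ near $T$ gives $|\Gamma|\leq C/(T-t)$. Moreover $\|w\|_\infty$ is unbounded and $|D_tw|\leq C\|w\|_\infty^2$, which gives the lower bound.

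In both cases the transformed solution therefore satisfies
\[
|\Gamma(t)|+\int_t^TE\leq\frac Ct ,
\]
and it remains to bound $w$. Let $W(t)$ be the value of $w$ along a trajectory $X(t)$ of $H$ in a closed sector, and let $Y(t)\coloneqq W(t)-\int_t^Tc(s,X(s))\,\dd s$. Then $\dot Y=\frac12W^2$ and $|Y-W|\leq C_1/t$, with $C_1$ independent of the trajectory. So $Y$ is nondecreasing, and $\dot Y\geq Y^2/8$ whenever $|Y|\geq2C_1/t$.

If $Y(t)\leq-4C_1/t$ then the last inequality holds on $[t/2,t]$, and integrating it gives $Y(t)\geq-16/t$. As for the upper bound, if $T<\infty$ then $Y(t)\leq Y(T)\leq C$. If $T=\infty$ then $Y(t)<2C_1/t$, since otherwise $Y$ would blow up. Hence $|W|\leq C/t$.
\end{proof}

The next observation says that a sector which is being compressed cannot have been short in the past.

\begin{lemma}\label{lem_back}
Suppose that \eqref{typeI} holds on $(0,t_0]$ and that $tw_j^+\leq-1$ for all small $t$. Then there is $\delta>0$ such that, for all small $t$,
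\[
tH(t,x_j+y)-tH(t,x_j)\leq-y/2,\qquad0\leq y\leq\delta .
\]
\end{lemma}
\begin{proof}
On the $j$-th sector $tw'=t(\omega_j+2\beta w-bH)$ is bounded. So there are $\delta_1,t_1>0$ such that $tw\leq-1/2$ on $(x_j,x_j+\min(\delta_1,d_j))$ for $t\leq t_1$. In particular $\dot d_j<0$ whenever $d_j\leq\delta_1$. Hence $d_j(t)\geq\delta\coloneqq\min(\delta_1,d_j(t_1))$ for $t\leq t_1$.
\end{proof}

\section{Proof of the monotonicity formula}\label{sec_mono}

In this section we prove Proposition~\ref{prop_mono} in the quantitative form
\begin{equation}\label{mono_quant}
\Gamma\dot\FF\geq\frac1{10}\DD+\frac1{20}\sum_{i<j}\min(g_i,g_j)(J_i-J_j)^2,\qquad\text{where }\DD\coloneqq\sum_jq_j\dot d_j^{\,2}.
\end{equation}
The coefficients $g_j$ and $q_j$ are positive by Lemma~\ref{lem_coeff}.

\subsection{The derivative of $\FF$}
We regroup by sectors the sums over nodes that come from \eqref{system}. By \eqref{sector},
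\[
\frac\dd{\dd t}\sum_j\ln|I_j|=\sum_j\overline w_j=\sum_j(f_j\dot d_j-g_jJ_j),
\]
and
\[
\dot\Gamma=\sum_jJ_j\overline w_j=\sum_j\big((b\overline H_j-q_j\dot d_j)\dot d_j-g_jJ_j^2\big)=-\DD-\sum_jg_jJ_j^2 .
\]
In the last step we used that $2\overline H_j\dot d_j=H(x_{j+1})^2-H(x_j)^2$ sums to zero. Recalling that $\Gamma=\sum J_j$, we obtain
\begin{equation}\label{F_dot}
\Gamma\dot\FF=M\DD+M\sum_jg_jJ_j^2-\sum_iJ_i\sum_jg_jJ_j=M\DD+\sum_{i<j}(g_iJ_i-g_jJ_j)(J_i-J_j).
\end{equation}

\subsection{Absorbing the negative terms}
We set
\begin{equation}\label{def_sigma}
\sigma_j\coloneqq f_jJ_j=b\overline H_j-q_j\dot d_j .
\end{equation}
Given $i\neq j$, let $\rho\coloneqq(g_i-g_j)/(f_j-f_i)$ if $d_i\neq d_j$, and $\rho\coloneqq0$ otherwise. Then $\rho\geq0$ by Lemma~\ref{lem_coeff}(a), and
\[
\gamma\coloneqq g_i+\rho f_i=g_j+\rho f_j .
\]
The smaller of the two gaps is at most $\ell/2<\pi$, where $f>0$, and so $\gamma\geq\min(g_i,g_j)$. Therefore
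\begin{equation}\label{pair}
\begin{split}
(g_iJ_i-g_jJ_j)(J_i-J_j)&=\gamma(J_i-J_j)^2-\rho(\sigma_i-\sigma_j)(J_i-J_j)\\
&\geq\frac\gamma{20}(J_i-J_j)^2-\frac{20}{19}\,\frac{\rho^2}{4\gamma}(\sigma_i-\sigma_j)^2 .
\end{split}
\end{equation}
We claim that
\begin{equation}\label{absorb}
\Sigma\coloneqq\sum_{i<j}\frac{\rho^2}{4\gamma}(\sigma_i-\sigma_j)^2\leq1.8\,\DD .
\end{equation}

Let $\widetilde H$ be the piecewise linear function that agrees with $H$ at the nodes, let $\langle\widetilde H\rangle$ be its mean, and let $s_j\coloneqq\sigma_j-b\langle\widetilde H\rangle$. We use Lemma~\ref{lem_coeff}(c), with the constants $\kappa,\eta$ from there, and the inequality $(s_i-s_j)^2\leq(d_i^{-1}+d_j^{-1})(d_is_i^2+d_js_j^2)$. This gives
\[
\Sigma\leq\frac{\kappa\beta}{24}\sum_{i<j}\frac{d_i^2d_j^2}{d_i+d_j}(s_i-s_j)^2\leq\frac{\kappa\beta}{24}\sum_jd_j^2(\ell-d_j)s_j^2 .
\]
We estimate the two parts of $s_j=b(\overline H_j-\langle\widetilde H\rangle)-q_j\dot d_j$ separately. By Lemma~\ref{lem_coeff}(b),
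\[
\sum_jd_j^2(\ell-d_j)\,q_j^2\dot d_j^{\,2}\leq\frac{\eta\beta\ell^2}2\,\DD .
\]
Next, $\overline H_j$ is the mean of $\widetilde H$ over the $j$-th sector, where $\widetilde H'=\dot d_j/d_j$. Hence the inequalities of Jensen and Wirtinger, together with $d_jq_j\geq2\beta$, give
\[
\sum_jd_j^2(\ell-d_j)\big(\overline H_j-\langle\widetilde H\rangle\big)^2\leq\frac{\ell^2}4\cdot\frac{\ell^2}{4\pi^2}\sum_j\frac{\dot d_j^{\,2}}{d_j}\leq\frac{\ell^4}{32\pi^2\beta}\,\DD .
\]
By the triangle inequality,
\[
\Sigma\leq\frac\kappa{48}\Big(\sqrt\eta\,\beta\ell+\frac{b\ell^2}{4\pi}\Big)^2\DD ,
\]
and \eqref{absorb} follows from Lemma~\ref{lem_coeff}(d). Since $M\geq2$ and $2-\frac{20}{19}\cdot1.8>\frac1{10}$, the relations \eqref{F_dot}, \eqref{pair} and \eqref{absorb} prove \eqref{mono_quant}.

Suppose now that $\dot\FF=0$. Then all $\dot d_j$ vanish and all $J_j$ equal $\Gamma/M\neq0$. So the $\overline H_j$ coincide, and by \eqref{def_sigma} so do the $f_j$. As $f$ is strictly decreasing, the gaps are equal. Then the strengths are equal too, by \eqref{sector} and the identity
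\begin{equation}\label{I_from_J}
I_j=\tfrac12(J_j+J_{j-1})+\overline w_j-\overline w_{j-1}.
\end{equation}
This proves Proposition~\ref{prop_mono}.

\section{Proof of convergence}\label{sec_conv}

Here we prove Proposition~\ref{prop_conv}. When a sector collapses in a limit of rescaled solutions, the value of $w$ inside it cannot be seen from the limiting vorticity. This value decides whether the sector can open again, and so we keep track of it.

\subsection{Marked spirals}
We fix $N\coloneqq2M$ and the constant $C_0$ from \eqref{typeI}.

\begin{definition}
A \emph{marked spiral} is a vortex sheet that solves \eqref{system} and satisfies \eqref{typeI} for $0<t<\infty$, together with \emph{markers} $(X_\nu(t),W_\nu(t))$, $\nu=1,\ldots,N$, such that
\begin{enumerate}
\item[(a)] each $X_\nu$ is one of the nodes, $\dot W_\nu=\frac12W_\nu^2-c(t,X_\nu)$ and $t|W_\nu|\leq C_0$;
\item[(b)] for each node, both $(x_j,w_j^+)$ and $(x_j,w_j^-)$ occur among the markers.
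\end{enumerate}
Nodes of zero strength are allowed, and the other nodes are called \emph{atoms}. The \emph{state} at time $t$ is
\[
S(t)\coloneqq\big(tH(t,\cdot),(X_\nu(t),v_\nu(t))_{\nu=1}^N\big)\in C(\T)\times(\T\times\R)^N,\qquad v_\nu\coloneqq tW_\nu .
\]
\end{definition}

We also equip the solution in Proposition~\ref{prop_conv} with the $N$ markers $(x_j,w_j^\pm)$, and we define its state in the same way.

\begin{lemma}[Compactness]\label{lem_compact}
Let $S$ be the state of a marked spiral, or of the solution in Proposition~\ref{prop_conv}, and let $t_n\to0$ or $t_n\to\infty$ within its domain. Along a subsequence, $S(t_nt)$ converges locally uniformly in $t>0$ to the state of a marked spiral. The profiles converge also in $W^{1,p}(\T)$, $p<\infty$, for each $t$.
\end{lemma}
\begin{proof}
The functions $H^{(n)}(t,x)\coloneqq t_nH(t_nt,x)$ are solutions with constants $t_n\omega_j$, and they satisfy \eqref{typeI}. By Lemma~\ref{lem_riccati}, they and their markers are Lipschitz uniformly in $n$, locally in $t>0$. So they converge along a subsequence. Since $|\dot d_j|\leq C_0d_j/t$, each limiting gap either vanishes identically or is always positive. We merge the nodes that coincide in the limit.

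Consider a sector whose limiting gap is positive. Integrating $\LL H^{(n)}=t_n\omega_j$ over it shows that $t_n\omega_j$ is bounded, and hence $t_n\omega_j\to0$ in both cases. So on this sector $H^{(n)}$ converges in $C^1$, up to the end points, to a solution of $\LL H=0$. This gives (b), and it shows that $w^{(n)}\to w$ boundedly and almost everywhere. By Lemma~\ref{lem_riccati}, $c^{(n)}\to c$ uniformly in $x$ for each $t$, which gives (a). Finally, subtracting the Riccati equations for $w_j^+$ and $w_j^-$ gives the second equation in \eqref{system}.
\end{proof}

We call a state a \emph{rest state} in either of the following cases:
\begin{itemize}
\item the profile is zero and $v_\nu\in\{-2,0\}$ for all $\nu$;
\item the profile is a translate of $H_k$ for some $1\leq k\leq N$, each $X_\nu$ is one of its atoms, and $v_\nu\in\{v_k^-,v_k^+\}$ for all $\nu$.
\end{itemize}
By uniqueness for ODEs, a marked spiral which is in a rest state at one time is so at all times. We then say that it is \emph{at rest}.

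By \eqref{roots}, each marker of a rest state is either \emph{low}, meaning $v_\nu\leq-2$, or \emph{high}, meaning $v_\nu\geq0$. We denote by $\RR_\mu$ the set of rest states with exactly $\mu$ low markers. The sets $\RR_0,\ldots,\RR_N$ are compact and disjoint. We say that a marked spiral is a \emph{connection from $\RR_\mu$ to $\RR_{\mu'}$} if
\[
\dist(S(t),\RR_\mu)\to0\ \text{ as }t\to0,\qquad\dist(S(t),\RR_{\mu'})\to0\ \text{ as }t\to\infty .
\]
By continuity, each marker of a connection is either low or high in the limit $t\to0$, and likewise in the limit $t\to\infty$.

We say that a marked spiral is \emph{symmetric} if its atoms are equally spaced and have equal strengths. This includes the cases of one atom and of no atoms.

\begin{lemma}\label{lem_sym}
Every symmetric marked spiral is a connection.
\end{lemma}
\begin{proof}
If there are $k\geq1$ atoms then, by Section~\ref{sec_sector}, $H$ is a translate of $(t+t_*)^{-1}H_k$ for some $t_*\geq0$. The distance $y$ from an atom to a node lying before the next atom satisfies $(t+t_*)\dot y=H_k(y)-H_k(0)$. By \eqref{no_stag}, such a node tends to the atom on its right as $t\to\infty$. If $t_*=0$, it tends to the atom on its left as $t\to0$.

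The markers satisfy
\begin{equation}\label{v_eq}
t\dot v_\nu=v_\nu+\tfrac12v_\nu^2-t^2c(t,X_\nu).
\end{equation}
If there are no atoms, or if $t_*>0$ and $t\to0$, then $tH\to0$ and the right-hand side of \eqref{v_eq} is $\frac12v_\nu(v_\nu+2)+o(1)$. In the remaining cases it is $\frac12(v_\nu-v_k^-)(v_\nu-v_k^+)+o(1)$. A bounded solution of such an equation converges to one of the two roots.
\end{proof}

\subsection{Counting the low markers}

\begin{lemma}[The count increases]\label{lem_count}
For a connection from $\RR_\mu$ to $\RR_{\mu'}$ we have $\mu\leq\mu'$, with equality only if it is at rest.
\end{lemma}
\begin{proof}
\emph{Step 1. Each marker $w_j^+$ is high at $t=0$.} Otherwise Lemma~\ref{lem_back} applies. In the limit $t\to0$ we then obtain a rest state whose profile has negative right derivative at the position of a marker. But in a rest state this derivative is $0$ or $v_k^+>0$.

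\emph{Step 2. If two markers at the same node satisfy $W<\widetilde W$, then $W$ is low at $t=\infty$.} We have
\[
\frac\dd{\dd t}(\widetilde W-W)=\frac{\widetilde W+W}2\,(\widetilde W-W),
\]
so the order of the two markers does not depend on $t$. If $W$ were high at $t=\infty$, then $\widetilde W+W\geq-1/t$ for large $t$. This would give $\widetilde W-W\geq t^{-1/2}/C$, contradicting the bound in (a).

By Step 1, a marker which is low at $t=0$ is smaller than the marker $w_j^+$ at its node. By Step 2 it is low at $t=\infty$. Hence $\mu\leq\mu'$.

\emph{Step 3. The case $\mu=\mu'$.} Now each marker is of the same type at both ends. In particular each $w_j^+$ is high at both ends.

Suppose that there are $k\geq1$ atoms. At an atom $w_j^+\neq w_j^-$, so Step 2 shows that $w_j^-$ is low at $t=\infty$, and hence at both ends. Thus, for small $t$ and for large $t$, at every atom
\[
tw_j^+\geq-\tfrac12,\qquad tw_j^-\leq-\tfrac32 .
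\]
It follows that $tI_j\geq1$. Moreover, $tw$ is Lipschitz between consecutive atoms, uniformly in $t$, and so the distance between them is bounded below. Therefore all limiting profiles, at either end, have exactly $k$ atoms, and so they are translates of $H_k$.

If $k\geq2$, we form $\FF$ from the atoms alone. It has the same limit at both ends, and so Proposition~\ref{prop_mono} shows that the marked spiral is symmetric. The same is trivially true if $k=1$. In the notation of Lemma~\ref{lem_sym} we have $t_*=0$, as $tH\not\to0$. A node which is not an atom would tend to the atom on its right, and then $tw_j^+\to v_k^-$ as $t\to\infty$, which is excluded. So all nodes are atoms.

Consequently \eqref{v_eq} is an autonomous scalar equation in $\ln t$, and this is also the case if there are no atoms. As $v_\nu$ has the same limit at both ends, it is constant. Hence the marked spiral is at rest.
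\end{proof}

The next lemma is a version of the Butler--McGehee argument, see \cite{fw}.

\begin{lemma}\label{lem_BM}
Let $S$ be as in Lemma~\ref{lem_compact}. Suppose that every marked spiral obtained from it along a sequence $t_n\to\infty$ is a connection. Then $\dist(S(t),\RR_\mu)\to0$ as $t\to\infty$, for some $\mu$. The same holds with $0$ in place of $\infty$.
\end{lemma}
\begin{proof}
Let $\Lambda$ be the set of limit points of $S(t)$ as $t\to\infty$. It is closed and contains all states of the limiting marked spirals, and so it contains a rest state. Let $\mu$ be the largest number such that $\Lambda\cap\RR_\mu\neq\emptyset$.

Suppose that $\limsup\dist(S(t),\RR_\mu)>\ve>0$, where $\ve$ is smaller than the distance from $\RR_\mu$ to the other rest states. Choose $s_n\to\infty$ with $\dist(S(s_n),\RR_\mu)\to0$, and let $t_n>s_n$ be the first time at which this distance equals $\ve$. A marked spiral obtained along $t_n$ is at distance $\ve$ from $\RR_\mu$ at $t=1$, and so it is never in a rest state. This forces $s_n/t_n\to0$. Hence it stays within $\ve$ of $\RR_\mu$ for $t\leq1$, and so it is a connection from $\RR_\mu$ to some $\RR_{\mu'}$. By Lemma~\ref{lem_count}, $\mu'>\mu$, which contradicts the choice of $\mu$.

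For $t\to0$ we take the smallest $\mu$ and reverse the direction of time.
\end{proof}

\subsection{Conclusion}
We first show, by induction on the number $k$ of atoms, that every marked spiral is a connection. For $k\leq1$ this is Lemma~\ref{lem_sym}.

Let $k\geq2$. Since $\Gamma$ strictly decreases to zero, it is positive. So $\FF$, formed from the atoms, is nondecreasing. Consider a limit of rescalings along $t_n\to0$ or $t_n\to\infty$. It has at most $k$ atoms, and if it has fewer then it is a connection by the induction hypothesis. If it has exactly $k$, then no rescaled strength and no distance between atoms tends to zero. As $\FF$ is scale invariant, its value for the limit at time $t$ is $\lim_n\FF(t_nt)$. By monotonicity this does not depend on $t$. Thus the limit is symmetric by Proposition~\ref{prop_mono}, and it is a connection by Lemma~\ref{lem_sym}. Applying Lemma~\ref{lem_BM} at both ends completes the induction.

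We can now apply Lemma~\ref{lem_BM} to the solution in Proposition~\ref{prop_conv}, and we find that its state approaches the set of rest states. Rest states with different values of $(k,v_1,\ldots,v_N)$ form finitely many disjoint compact sets. By continuity in $t$, all limit points therefore share the same $k$ and the same $v_\nu$. If $k\geq1$ then the limiting nodes are precisely the atoms of a translate of $H_k$. So $k\leq M$, each gap tends to $0$ or $\ell/k$, and $tH(t,\cdot+x_1(t))\to H_k$. If $k=0$ then $tH\to0$ and each $v_\nu$ tends to $0$ or $-2$. The convergence holds in $W^{1,p}(\T)$ by Lemma~\ref{lem_compact}. This proves Proposition~\ref{prop_conv}.

\section{Generic sheets and compactly supported patches}\label{sec_generic}

\begin{proof}[Proof of Theorem~\ref{thm_generic}]
Where $\Gamma\neq0$ we use the time $\dd\tau=\Gamma\,\dd t$ and the variables $y\coloneqq(d_j,I_j/\Gamma)_{j=1}^M$, which lie in an affine space of dimension $2M-2$. Then \eqref{system} becomes an autonomous system $\dd y/\dd\tau=G_M(y)$. By \eqref{green}, with the order of the nodes kept fixed, $G_M$ extends analytically to the whole affine space.

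We first show that, for $k\geq2$, the symmetric zero $y_k$ of $G_k$ is a saddle. It is a critical point of $\FF$. The Hessian $A$ of $\FF$ at $y_k$ is negative definite in the strengths and, since $f'<0$, positive definite in the gaps. Normalize $\Gamma=1$. Near $y_k$ the right-hand side of \eqref{mono_quant} controls the squares of $\dot d_j$ and $J_j-1/k$. By \eqref{def_sigma} it then controls the squares of $f_i-f_j$, hence of $d_j-\ell/k$, and by \eqref{I_from_J} also of $I_j-1/k$. Thus $\dd\FF/\dd\tau\geq|y-y_k|^2/C$, which means that $AB+B^TA$ is positive definite for $B\coloneqq DG_k(y_k)$. The inertia theorem \cite{os} states that in this situation $B$ has as many eigenvalues in each open half-plane $\{\pm\re>0\}$ as $A$ does, that is $k-1$.

Now suppose that Theorem~\ref{thm_main} holds with $k\geq2$. By Proposition~\ref{prop_conv}, $y$ converges to one of finitely many points $y_*$. Also $\tau\to+\infty$ if $T=\infty$, and $\tau\to-\infty$ if $T<\infty$. Hence $G_M(y_*)=0$. The subspace on which the collapsed gaps vanish is invariant. On it, adding up the strengths of coinciding nodes is an affine surjection which takes $G_M$ to $G_k$, because the sum of $\dot I_j=\frac12(w_j^+)^2-\frac12(w_j^-)^2$ over such nodes telescopes. So the eigenvalues of $B$ are also eigenvalues of $DG_M(y_*)$.

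By the centre-stable manifold theorem \cite[Theorem III.7]{shub}, the orbits that converge to $y_*$ as $\tau\to+\infty$ eventually lie on a $C^1$ submanifold of positive codimension. The same is true for $\tau\to-\infty$. The corresponding configurations $(x_j,I_j)$ form a null set, and so does the union of its preimages under the flow of \eqref{system} at rational times.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_patch}]
We use the following result of Elgindi and Jeong \cite{ej}. For $m\geq3$, each bounded $m$-fold symmetric vorticity $\omega_0$ generates a unique $m$-fold symmetric solution with bounded vorticity and velocity $O(|z|)$, and this velocity is bounded by $C\|\omega_0\|_\infty|z|$.

The fields $U_\ve(t,z)\coloneqq\ve^{-1}R_\ve^{-1}U(t,\ve R_\ve z)$ are solutions in this class, with uniform bounds. So their vorticities are equicontinuous in $t$ as distributions, and along a subsequence they converge weakly-$*$ for every $t$. The fields $U_\ve(t)$ are bounded in $W^{1,4}_{\rm loc}$. An $m$-fold symmetric, divergence-free field of linear growth is determined by its curl, and so they converge locally uniformly. Hence the limit is a solution in the same class. Since $x$ is invariant under $z\mapsto\ve R_\ve z$, its initial vorticity is the given spiral patch. By uniqueness the limit is the flow \eqref{velocity}, and Theorem~\ref{thm_main} applies.
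\end{proof}

\section{Appendix}

Here we verify the properties of the coefficients \eqref{def_fg}, \eqref{def_q} that were used above. We set
\[
(\kappa,\eta)\coloneqq(8,\,1.4)\quad\text{if }m\geq3,\qquad(\kappa,\eta)\coloneqq(2.5,\,1.12)\quad\text{if }m\leq2 .
\]

\begin{lemma}[Estimates of the coefficients]\label{lem_coeff}
Assume \eqref{main_cond} and let $0<d\leq\ell$.
\begin{enumerate}
\item[(a)] $g'(d)>0>f'(d)$ and $0<g(d)<1/2$.
\item[(b)] $d\,q(d)\geq2\beta$ and $d^2(\ell-d)\,q(d)\leq\eta\beta\ell^2/2$.
\item[(c)] If $d<d'$ and $d+d'\leq\ell$, then $\rho\coloneqq\frac{g(d')-g(d)}{f(d)-f(d')}$ satisfies
\[
\frac{\rho^2}{g(d)+\rho f(d)}\leq\frac{\kappa\beta}6\,\frac{d^2d'^2}{d+d'} .
\]
\item[(d)] $\frac\kappa{48}\big(\sqrt\eta\,\beta\ell+\frac{b\ell^2}{4\pi}\big)^2\leq1.8$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\xi\coloneqq d/\ell$ and $z\coloneqq\lambda^2d^2/(4\pi^2)$. Then $\im z>0$ and, by \eqref{main_cond},
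\[
|z|=\frac{4\xi^2}{m^2b}\leq\frac49\xi^2 .
\]
If $m\leq2$ then $b\geq9/4$, so that $\beta>1$, $\re z>0$ and $\ell<\pi$. The partial fraction expansion $Q=\frac1{\lambda d}+\frac{\lambda d}{2\pi^2}\sum_{n\geq1}(n^2+z)^{-1}$ gives
\begin{equation}\label{series}
g=\frac{\beta d}{\pi^2}\sum_{n\geq1}\frac{n^2}{|n^2+z|^2},\qquad d\,f=1-2|z|\sum_{n\geq1}\frac{n^2-|z|}{|n^2+z|^2},\qquad\frac{d\,q}{2\beta}=1+\sum_{n\geq1}\frac{2|z|^2}{|n^2+z|^2}.
\end{equation}

(a) By the product formula for $\sinh$,
\[
\lambda Q'=-d^{-2}\prod_{n\geq1}(1+z/n^2)^{-2}=-R\,\ee^{-i\psi},
\]
where $R>0$ and $0<\psi=2\sum_n\arg(1+z/n^2)\leq\frac{\pi^2}3\arcsin\frac49<1.52<\frac\pi2$. Hence $g'=R\sin\psi>0$ and $f'=-R(\cos\psi+\beta\sin\psi)<0$.

The bound $g<1/2$ is equivalent to $\ee^{-\beta d}-\cos d+\beta\sin d>0$. The left-hand side equals $b\int_0^d\ee^{\beta(y-d)}\sin y\,\dd y$, which is positive for $d\leq\pi$. If $\pi<d\leq\ell$ then $m\geq3$, $d<4\pi/3$ and $\beta<1/\sqrt3$, and so $-\cos d>1/2>\beta|\sin d|$.

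(b) The first bound is clear from \eqref{series}. We have $|n^2+z|^{-2}\leq L/n^4$, with $L=(9/5)^2=3.24$ in general and $L=1$ if $m\leq2$. Thus
\[
4\xi(1-\xi)\frac{d\,q}{2\beta}\leq1+L\cdot\frac{\pi^4}{45}\cdot\frac{16}{81}\cdot\max_{[0,1]}4\xi^5(1-\xi)\leq1+0.115\,L\leq\eta .
\]

(c) Here $d\leq\ell/2$, so that $|z|\leq1/9$ and $f(d)>0$. The left-hand side of the claim is increasing in $\rho\geq0$, so we may replace $\rho$ by an upper bound.

\emph{Case 1. $m\leq2$.} By \eqref{series}, $g(d)/d$ is decreasing and at most $\beta/6$, and $d\,f(d)\geq1-\pi^2/27>0.634$. Moreover
\[
d\,f(d)=\frac{\sin d}d\cdot\frac{bd^2}{2(\cosh\beta d-\cos d)}
\]
is decreasing on $(0,\ell]$, because for $\beta>1$ the Taylor coefficients of $\cosh\beta d-\cos d$ are nonnegative. These two monotonicity properties give $\rho\leq\frac{g(d)\,d'}{f(d)\,d}$. Therefore
\[
\frac{\rho^2}{g(d)+\rho f(d)}\leq\frac{g(d)/d}{(d\,f(d))^2}\cdot\frac{d^2d'^2}{d+d'},
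\]
and it remains to note that $0.634^{-2}<2.5$.

\emph{Case 2. $m\geq3$.} By \eqref{series}, $g$ is an odd power series in $\xi$, majorized term by term by $\frac{\beta\ell}6\,\xi(1-\frac49\xi^2)^{-2}$. With $\xi'\coloneqq d'/\ell$ we have $\xi+\xi'\leq1$, and so $0\leq\xi'^n-\xi^n\leq\xi'-\xi$ for all $n\geq1$. Hence
\[
g(d')-g(d)\leq3.24\,\frac\beta6\,(d'-d).
\]
Next we show that $1/d-f(d)$ is increasing on $(0,\ell]$. By \eqref{series} it is a sum of positive multiples of
\[
\frac{\sqrt s\,(1-s)}{1+(2-4/b)s+s^2},\qquad\text{where }s\coloneqq\frac{|z|}{n^2}\leq\frac4{9b}.
\]
The derivative of this expression in $s$ has the sign of $1-(6-4/b)s+s^2$. This is positive, since $(6-\frac4b)\frac4{9b}=1-(1-\frac4{3b})^2\leq1$. Thus $f(d)-f(d')\geq1/d-1/d'$, and so $\rho\leq3.24\,\frac\beta6\,dd'$.

Finally, \eqref{series} and $|z|\leq1/9$ give $g(d)\geq0.81\,\beta d/6$ and $d\,f(d)\geq1-\pi^2/24>0.588$. Using $d\leq d'$ we obtain
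\[
\frac{\rho^2}{g(d)+\rho f(d)}\leq\frac\beta6\cdot\frac{3.24^2\,d^2d'^2}{0.81\,d+1.9\,d'}\leq\frac\beta6\cdot\frac{3.24^2}{1.35}\cdot\frac{d^2d'^2}{d+d'},
\]
and $3.24^2/1.35<8$.

(d) If $m\geq3$ then $\ell\leq4\pi/(3b)$, and so
\[
\sqrt\eta\,\beta\ell+\frac{b\ell^2}{4\pi}\leq\frac{4\pi}3\cdot\frac{\sqrt\eta\,\beta+1/3}{1+\beta^2}\leq\frac{2\pi}3\Big(\frac13+\sqrt{\eta+\tfrac19}\Big)<3.28 ,
\]
where $8\cdot3.28^2/48<1.8$. If $m\leq2$ then $\sqrt b\,\ell\leq4\pi/3$, so the same quantity is at most $\frac{4\pi}3(\sqrt\eta+\frac13)<5.84$, where $2.5\cdot5.84^2/48<1.8$.
\end{proof}

\end{document}
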